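\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{conjecture}{Reduction Theory Conjecture}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathbb D}
\def\Sb{\mathbb S}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\eps{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Matching and reduction theory for cocompact Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A piecewise smooth circle map has \emph{matching} if, at each discontinuity, the orbits of the left and right limits come together after finitely many steps and arrive with the same derivative. Bruin, Carminati, Marmi and Profeti \cite{BCMP} showed that, for piecewise affine expanding maps, this forces the invariant density to be constant between the points visited before the orbits meet. In their families with integer slope they also proved that matching is stable and holds for almost every parameter. Matching thus gives much of what a Markov partition gives, and it survives perturbation. We use this principle to prove the Reduction Theory Conjecture for all cocompact Fuchsian groups.

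Let $\Gamma$ be a Fuchsian group of finite covolume acting on the disc $\D$, and let $\Sb=\partial\D$. Let $T_1,\dots,T_N$ be the side pairings of a fundamental polygon $\cF$, listed counterclockwise, with indices taken mod $N$. A \emph{partition} is a tuple $A=(A_1,\dots,A_N)$ of distinct points of $\Sb$ in counterclockwise order. It defines a \emph{boundary map} $f$ of $\Sb$ and a \emph{reduction map} $F$ of the space of oriented geodesics $\cG=\{(x,y)\in\Sb\times\Sb: x\neq y\}$:
$$
f(y)=T_ky,\qquad F(x,y)=(T_kx,T_ky)\qquad\text{for } y\in[A_k,A_{k+1}).
$$
The following conjecture was formulated by Katok and Ugarcovici \cite{KU2} and goes back to Zagier (see also \cite{AKU2}).

\begin{conjecture}
For every $\Gamma$ there are a polygon $\cF$ and a non-empty open set of partitions for which
\begin{enumerate}
\item $F$ has a domain of bijectivity $\Omega$ with finite rectangular structure, that is, bounded by non-decreasing step functions with finitely many steps;
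\item points of $\cG$ reach $\Omega$ after finitely many iterations of $F$.
\end{enumerate}
\end{conjecture}

Property (2) is worded for every point in \cite{KU2}, but both \cite{KU2} and \cite{AKU2} settle their cases by proving it for almost every point. We read it in the same way. Proposition~\ref{prop:exceptions} below shows that exceptional points do occur.

The modular group was treated in \cite{KU1}, where matching, called the cycle property, is what produces the rectangles. Abrams, Katok and Ugarcovici \cite{AKU2} treated groups with cusps, using their free product structure. They obtain a partition with properties (1) and (2), and a continuous family of them if there is an elliptic element of order greater than two. For surface groups the conjecture was proved in \cite{KU2}, using the $(8g-4)$-gon of Adler and Flatto \cite{AF} and partitions with the shortest possible matching.

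For cocompact groups with torsion, the Adler--Flatto construction has been extended (see the account in \cite[Section 1]{AKU2}), but to our knowledge the conjecture has remained open. The argument of \cite{KU2} starts from an explicit candidate for $\Omega$. It relies on the condition of Bowen and Series \cite{BS} that the sides of the tiling form complete geodesics, and some triangle groups have no convex fundamental polygon of this kind \cite{SY}. We will need neither a candidate nor this condition.

\subsection{The main result}
From now on $\Gamma$ is cocompact, possibly with torsion, and $\cF$ is a Dirichlet polygon. After a conjugation its centre is $0$. Put $g_k=T_k^{-1}$, so that the $k$-th side is $\cF\cap g_k\cF$.\footnote{A side paired with itself is counted once. Cutting it in two only adds a partition point at which nothing jumps.} The geodesic containing this side cuts off an arc $(P_k,Q_{k+1})$, shorter than a half circle, which is exactly the set where $|T_k'|>1$. Our parameter space is
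$$
\cA=\{A:\ [A_k,A_{k+1}]\subset(P_k,Q_{k+1})\text{ for all }k\}.
$$
It is open in $\Sb^N$. It is non-empty, since it contains the radial projection of the corners of $\cF$. We write $HD$ for Hausdorff dimension.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any cocompact Fuchsian group and $\cF$ any of its Dirichlet polygons. There are an open dense set $\cU\subset\cA$ with $HD(\cA\setminus\cU)\le N-1$ and a set $E\subset\Sb$ with $HD(E)=0$ such that, for every $A\in\cU$,
\begin{enumerate}
\item $F$ has a domain of bijectivity $\Omega$ with finite rectangular structure;
\item every $(x,y)\in\cG$ with $y\notin E$ reaches $\Omega$ after finitely many iterations.
\end{enumerate}
\end{theorem}

This follows by combining Theorems~\ref{thm:band}, \ref{thm:rectangles} and \ref{thm:typical} below.

\subsection{Matching and finite rectangular structure}
Call a partition \emph{expanding} if $|f'|\geq1$ and $\inf|(f^m)'|>1$ for some $m$. Every $A\in\cA$ is expanding.

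When convenient we describe points of $\cG$ by angles with $y<x<y+2\pi$. A \emph{monotone band} is a set
$$
\{(x,y)\in\cG:\ l(y)\le x<r(y)\},
$$
where $l\le r$ are non-decreasing functions on $\R$ which commute with translation by $2\pi$. It has \emph{finite rectangular structure} if $l$ and $r$ can be chosen to be step functions with finitely many steps per period.

\begin{theorem}\label{thm:band}
For every expanding partition there is a monotone band $\Omega$, relatively compact in $\cG$, which $F$ maps bijectively onto itself. Each $\Gamma$-orbit in $\cG$ meets $\Omega$ in exactly one two-sided orbit of $F|_\Omega$.
\end{theorem}

This is proved in Section~\ref{sec:band}, and $\Omega$ will always denote the set constructed there.

\begin{definition}
There is \emph{matching at $A_k$} if, for some $\kappa^-_k,\kappa^+_k\geq1$, the map $f^{\kappa^-_k}$ just to the left of $A_k$ and the map $f^{\kappa^+_k}$ just to the right of $A_k$ are given by the same element of $\Gamma$. We take $\kappa_k^+$ minimal, and put $\kappa^\pm_k=\infty$ if there is no matching. The \emph{prematching set} is
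$$
PM=\bigcup_{k=1}^N\Big(\{f^j(A_k^-):0\le j<\kappa_k^-\}\cup\{f^j(A_k^+):0\le j<\kappa_k^+\}\Big),
$$
where $f^j(A_k^\pm)$ denote one-sided limits.
\end{definition}

The next result, proved in Section~\ref{sec:fibres}, is the two-dimensional counterpart of \cite[Theorem 1]{BCMP}.

\begin{theorem}\label{thm:rectangles}
Suppose that $A$ is expanding and $PM$ is finite. Then the fibre $\{x:(x,y)\in\Omega\}$ is constant on each arc $[p,p')$ between consecutive points of $PM$, and $\Omega$ has finite rectangular structure.
\end{theorem}

We also obtain the invariant density and the entropy. The entropy formula was known for special partitions of the $(8g-4)$-gon, see \cite{AKU1}. Let $d\nu=|dx||dy|/|x-y|^2$ be the M\"obius invariant measure on $\cG$.

\begin{corollary}\label{cor:entropy}
For every expanding partition, $f$ preserves the probability measure $\mu$ with density
$$
\frac1{\nu(\Omega)}\int_{l(y)}^{r(y)}\frac{dx}{4\sin^2\frac{x-y}2},
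\qquad\text{and}\qquad
h_\mu(f)=\frac{\pi\,\mathrm{Area}(\cF)}{\nu(\Omega)}.
$$
If $PM$ is finite, the density is analytic off $PM$.
\end{corollary}

\subsection{How often matching occurs}
A single small subset of the circle controls all partitions at once.

\begin{theorem}\label{thm:typical}
There is a $\Gamma$-invariant set $E\subset\Sb$ with $HD(E)=0$ such that the following holds for every expanding partition $A$.
\begin{enumerate}
\item[(i)] Every $(x,y)\in\cG$ with $y\notin E$ reaches $\Omega$ after finitely many iterations.
\item[(ii)] If no $A_k$ lies in $E$, then every expanding partition sufficiently close to $A$, including $A$ itself, has matching at all its points.
\end{enumerate}
\end{theorem}

For typical partitions the exceptional points in (i) cannot be avoided, even by choosing another domain.

\begin{proposition}\label{prop:exceptions}
Suppose that $A$ is expanding and no $A_k$ lies in $E$. Up to null sets, $\Omega$ is the only domain of bijectivity of $F$ which almost every point reaches. Some forward orbits of $F$ never meet $\overline\Omega$.
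\end{proposition}

Both statements are proved in Section~\ref{sec:typical}.

\subsection{Surface groups}
A closed hyperbolic surface of genus $g$ has a canonical fundamental $(8g-4)$-gon \cite{AF}. The endpoints of its extended sides occur in the order $P_1,Q_1,P_2,Q_2,\dots$. Finite rectangular structure is known when all $\kappa_k^\pm$ equal $2$ \cite{KU2}, and when every $A_k$ is $P_k$ or $Q_k$ \cite{A}. It was conjectured for all $A_k\in(P_k,Q_k)$ in \cite{KU2}, and for all $A_k\in[P_k,Q_k]$ in \cite[Conjecture 2]{AKU1}. We confirm this in Section~\ref{sec:surface}.

\begin{theorem}\label{thm:surface}
For every canonical $(8g-4)$-gon and every partition with $A_k\in[P_k,Q_k]$, the map $F$ has a domain of bijectivity with finite rectangular structure. This domain is a global attractor in the following sense: the orbit of every $(x,y)\in\cG$ converges to it, and enters it unless $y$ belongs to a set of Hausdorff dimension zero.
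\end{theorem}

Our method is to draw all orbits of $f$ in $\Gamma y$ as a spanning forest of a planar Cayley graph. The fibres of $\Omega$ are then limit sets of backward orbits, as is usual for natural extensions (see for instance \cite{AS}). Planarity makes them intervals and forces forward orbits to merge. It plays a similar role for geodesics in first-passage percolation \cite{LN}, and the smallness of $E$ recalls the theorem of Birman and Series on simple geodesics \cite{BiS}.

\section{The domain of bijectivity}\label{sec:band}

In this section and the next, $A$ is a fixed expanding partition.

\subsection{Forests}
Identify $v\in\Gamma$ with the point $v(0)$, and write $e$ for the identity. Join $v$ to $vg_k$ by two geodesic segments which meet at the midpoint of the common side of $v\cF$ and $vg_k\cF$. As the tiles are convex, this embeds the Cayley graph of $\Gamma$ in $\D$, equivariantly. The edges at $v$ lead to $vg_1,\dots,vg_N$ in counterclockwise order. Let $L$ bound their hyperbolic lengths. The word \emph{vertex} will refer to this graph, and \emph{corner} to the polygon.

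The \emph{height} of $z\in\D$ with respect to $y\in\Sb$ is
$$
h_y(z)=\log\frac{1-|z|^2}{|z-y|^2}.
$$
It is $1$-Lipschitz for the hyperbolic distance $d$, and
\begin{equation}\label{eq:height}
h_y(v)=\log|(v^{-1})'(y)|\quad(v\in\Gamma),\qquad |z-y|\le 2\exp(-h_y(z)).
\end{equation}

\begin{definition}
An \emph{$M$-forest towards $y$} is a map $t:\Gamma\to\{1,\dots,N\}$, drawn as arrows $v\to vg_{t(v)}$, such that along every directed path $v_0\to\dots\to v_n$
\begin{equation}\label{eq:forest}
h_y(v_n)-h_y(v_0)\ge\max\{0,\ n/M-M\}.
\end{equation}
\end{definition}

Directed paths do not repeat vertices. Each vertex starts a unique infinite \emph{forward path}, which converges to $y$ by \eqref{eq:height}. Two directed paths that intersect share a vertex and coincide from then on; we say that they \emph{merge}. The forest is \emph{connected} if any two forward paths merge. A \emph{backward path} is a directed path $\dots\to v_{-1}\to v_0$.

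The partition defines two forests $\cT_y^+$ and $\cT_y^-$. Their arrow at $v$ is $v\to vg_k$ if $v^{-1}y\in[A_k,A_{k+1})$, respectively if $v^{-1}y\in(A_k,A_{k+1}]$. Along a path in $\cT_y^+$ we have
$$
v_n^{-1}y=f^n(v_0^{-1}y),\qquad h_y(v_n)-h_y(v_0)=\log|(f^n)'(v_0^{-1}y)|,
$$
and the same holds in $\cT_y^-$ with left limits. So both are $M$-forests, for an integer $M$ independent of $y$. Moreover $\cT^\pm_{\gamma y}=\gamma\cT_y^\pm$ for $\gamma\in\Gamma$. We will often use the following observation.
\begin{enumerate}
\item[$(*)$] For fixed $u$ and $n$, the first $n$ steps of the forward path from $u$ in $\cT_y^+$ form a right-continuous step function of $y$, whose left limits are given by $\cT_y^-$.
\end{enumerate}

\subsection{Shadows}
Fix an $M$-forest towards $y$. In this subsection we work in the upper half-plane, with $y=\infty$ and $e=i$, so that $h_y(z)=\log\im z$.

\begin{lemma}\label{lem:cone}
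There are constants $C$ and $R$, depending only on $\cF$ and $M$, with the following properties.
\begin{enumerate}
\item[(a)] A directed path ending at $v$ has Euclidean length at most $C\im v$. In particular, every backward path has an initial point $x=\lim v_{-n}\in\R$.
\item[(b)] Take two forward paths, or two backward paths with the same initial point. All but finitely many vertices of the first lie within hyperbolic distance $R$ of a vertex of the second.
\item[(c)] Only finitely many backward paths lead from a given $x$ to a given $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Lambda=\exp L$. An edge at a vertex $u$ has Euclidean length at most $L\Lambda\im u$. If $u$ comes $n$ steps before $v$, then $\im u\le\exp(M-n/M)\im v$. Summing over $n$ gives (a).

Let $R$ be the hyperbolic diameter of the box
$$
\mathcal B=\{z:\ |\re z|\le 1+C\Lambda,\ 1\le\im z\le\Lambda\}.
$$
One step multiplies the imaginary part by at most $\Lambda$. Hence, by (a), a forward path has a vertex in $b\mathcal B$ for all large $b$, and each sufficiently late vertex $v$ of it lies in $(\im v)\mathcal B$. Likewise a backward path from $x$ has a vertex in $x+b\mathcal B$ for all small $b$, and each of its vertices $v$ lies in $x+(\im v)\mathcal B$. This gives (b).

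Any finitely many distinct backward paths from $x$ to $v$ are pairwise disjoint near $x$. The number of vertices in $x+b\mathcal B$ is bounded independently of $b$, and (c) follows.
\end{proof}

The \emph{basin} $B(v)$ is the set of vertices whose forward path contains $v$. The \emph{shadow} $S(v)$ is the set of accumulation points of $B(v)$. By Lemma~\ref{lem:cone}(a) it is a compact subset of $\R$, possibly empty, lying within Euclidean distance $C\im v$ of $v$. Clearly
\begin{equation}\label{eq:union}
S(v)=\bigcup_{u\to v}S(u).
\end{equation}
Two basins $B(v)$ and $B(v')$ intersect only if one of $v,v'$ lies on the forward path of the other.

\begin{lemma}\label{lem:interval}
Each non-empty shadow $S(v)$ is an interval or a point. If $x$ is an interior point of $S(v)$, then all vertices sufficiently close to $x$ belong to $B(v)$.
\end{lemma}

\begin{proof}
By repeated use of \eqref{eq:union}, each point of $S(v)$ lies in all the shadows along some backward path ending at $v$. It is then the initial point of that path.

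Let $x_1<x<x_2$ with $x_1,x_2\in S(v)$. Backward paths from $x_1$ and $x_2$ to $v$, followed until they merge, form a simple arc whose vertices are in $B(v)$. Together with $[x_1,x_2]$ this arc encloses a bounded Jordan domain, which contains every vertex $u$ close to $x$. The forward path from $u$ tends to $\infty$, so it meets the arc, and $u\in B(v)$. Since the vertices accumulate at every boundary point, $x\in S(v)$.
\end{proof}

For $(x,y)\in\cG$ we use the shadows of $\cT_y^+$ to define
$$
\Pi(x,y)=\{v\in\Gamma:\ [x,x+\eps)\subset S(v)\text{ for some }\eps>0\}.
$$

\begin{lemma}\label{lem:path}
The set $\Pi(x,y)$ is the vertex set of a bi-infinite directed path from $x$ to $y$. Moreover $\Pi(\gamma x,\gamma y)=\gamma\Pi(x,y)$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Follow the forward path of a vertex $u$ with $|u-x|<1$ until its imaginary part is at least $1$. It has then reached one of the finitely many vertices in $x+\mathcal B$. The shadows of these vertices therefore cover $(x-1,x+1)$. They are closed intervals, so $\Pi(x,y)\ne\emptyset$.

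By \eqref{eq:union}, every vertex of $\Pi(x,y)$ has its successor and at least one predecessor in $\Pi(x,y)$. The shadows of any two vertices of $\Pi(x,y)$ have a common interior point. By Lemma~\ref{lem:interval} their basins intersect, so one of them lies on the forward path of the other. Hence $\Pi(x,y)$ is a single bi-infinite path. Its initial point is $x$, because $|v-x|\le C\im v$ along it. Equivariance follows from that of the forests, as $\Gamma$ preserves the orientation of $\Sb$.
\end{proof}

We now define
\begin{equation}\label{eq:omega}
\Omega=\{(x,y)\in\cG:\ e\in\Pi(x,y)\}.
\end{equation}
The fibre of $\Omega$ over $y$ is the shadow of $e$ in $\cT_y^+$ with its right endpoint removed.

\subsection{Monotonicity}
We return to the disc. Matching at $A_k$ says precisely that the forward paths from $e$ in $\cT^-_{A_k}$ and $\cT^+_{A_k}$ reach the same vertex, after $\kappa_k^-$ and $\kappa_k^+$ steps. Let $J_k$ be the closed curve which goes out to this vertex along the first path and returns along the second. If there is no matching, we use the two whole paths and their common limit $A_k$. In both cases $J_k$ is a Jordan curve, by the minimality of $\kappa_k^+$. We call its translates under $\Gamma$ \emph{bigons}.

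The forests $\cT_y^-$ and $\cT_y^+$ differ only at vertices $w$ with $w^{-1}y=A_k$ for some $k$. By equivariance and induction we get:
\begin{enumerate}
\item[$(**)$] The forward paths from a vertex $u$ in $\cT^-_y$ and $\cT_y^+$ coincide, except that they run along opposite sides of a finite or infinite sequence of bigons $wJ_k$ with $wA_k=y$.
\end{enumerate}

\begin{lemma}\label{lem:bigon}
Every bigon is oriented counterclockwise.
\end{lemma}

\begin{proof}
For any $\eta\in\Sb$, the radius towards $-\eta$ meets some side of $\cF$, say the $j$-th. Then $-\eta\in(P_j,Q_{j+1})$, so $\eta\notin[P_j,Q_{j+1}]$ and $|T_j'(\eta)|<1$. By compactness there is $\delta>0$ such that, for any $y$, every vertex has a neighbour whose height is smaller by at least $\delta$.

Take $y=A_k$, and choose an infinite edge path from $e$ which descends in this way. All vertices of $J_k$ have height at least $0$, so the descending path meets $J_k$ only at $e$. It eventually leaves the closed horodisc $\{h_y\ge-L\}\cup\{y\}$, which contains $J_k$ and its inside. Hence its first edge lies outside $J_k$.

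Near $e$, the curve $J_k$ consists of the consecutive edges towards $g_{k-1}$ and $g_k$. The sector running counterclockwise from the former to the latter contains no other edge, so it is the one that lies inside $J_k$. This sector is on the left of the edge $e\to g_{k-1}$ along which $J_k$ sets out.
\end{proof}

The path $\Pi(x,y)$ cuts $\D$ in two. Its \emph{left} side is the one adjacent to the counterclockwise arc from $y$ to $x$.

\begin{lemma}\label{lem:monotone}
For each corner $V$ of $\cF$ there is a non-decreasing function $\phi_V:\R\to\R$, commuting with translation by $2\pi$ and satisfying $y\le\phi_V(y)\le y+2\pi$, with the following property. The corner $V$ lies to the right of $\Pi(x,y)$ if $y<x<\phi_V(y)$, and to the left if $\phi_V(y)<x<y+2\pi$.
\end{lemma}

\begin{proof}
If $y<x<x'<y+2\pi$, then $\Pi(x',y)$ starts on the right of $\Pi(x,y)$ and stays there unless the two merge. So the left side of $\Pi(x,y)$ increases with $x$. This defines $\phi_V(y)$, and it remains to prove monotonicity.

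Suppose that $y_1<y_2$ and $\phi_V(y_2)<\phi_V(y_1)$. Choose $x$ strictly between these two values, avoiding the countably many endpoints of shadows of $\cT^+_{y_1}$ and $\cT^+_{y_2}$. Then $x-2\pi<y_1<y_2<x$.

Fix a vertex $u$ close to $x$. For $y\in[y_1,y_2]$ form a closed curve from three pieces: the Euclidean segment from $x$ to $u$, the forward path from $u$ in $\cT_y^+$, and the counterclockwise arc from $y$ to $x$. Let $n(y)$ be its winding number about $V$.

By \eqref{eq:height} and \eqref{eq:forest}, the tails of the forward paths shrink to $y$ uniformly in $y$. So by $(*)$ the function $n$ is a right-continuous step function, and $n(y^-)$ is obtained by using $\cT_y^-$ instead. By $(**)$, the difference $n(y^-)-n(y)$ is a sum of winding numbers of bigons. Only finitely many of these surround $V$, and all the terms are non-negative by Lemma~\ref{lem:bigon}. Hence $n(y_1)\ge n(y_2)$.

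On the other hand, $x$ is interior to every shadow along $\Pi(x,y_1)$ and $\Pi(x,y_2)$. By Lemmas~\ref{lem:interval} and \ref{lem:cone}(a), if $u$ is close enough to $x$, its forward path in $\cT^+_{y_j}$ joins $\Pi(x,y_j)$ without leaving a prescribed neighbourhood of $x$. So $n(y_j)$ is $1$ if $V$ is to the left of $\Pi(x,y_j)$, and $0$ otherwise. By the choice of $x$ this gives $n(y_1)=0$ and $n(y_2)=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Write $\Pi(x,y)=(v_n)_{n\in\Z}$. By equivariance, $v^{-1}(x,y)\in\Omega$ if and only if $v$ is one of the $v_n$. Also
$$
F\big(v_n^{-1}(x,y)\big)=v_{n+1}^{-1}(x,y).
$$
If $(x,y)\in\Omega$, index the path so that $v_0=e$. The preimages of $(x,y)$ under $F$ are the points $u^{-1}(x,y)$ with $u\to e$ in $\cT_y^+$, and only $u=v_{-1}$ gives a point of $\Omega$. This proves bijectivity and the statement about orbits.

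In the half-plane picture $S(e)\subset[-C,C]$. Therefore $\Omega$ stays a definite distance away from the diagonal.

If $e\notin\Pi(x,y)$, the path misses $\cF$, and all corners of $\cF$ lie on the same side of it. If $e\in\Pi(x,y)$, the path crosses some side of $\cF$ exactly once, and so separates its two corners. Put $l=\min_V\phi_V$ and $r=\max_V\phi_V$. By Lemma~\ref{lem:monotone}, the fibre of $\Omega$ over $y$ contains $(l(y),r(y))$ and is contained in $[l(y),r(y)]$. It is empty or an interval of the form $[a,b)$, so it equals $[l(y),r(y))$.
\end{proof}

\section{Piecewise constant fibres}\label{sec:fibres}

The mechanism is that of \cite{BCMP}: a cut made by a discontinuity is repaired when the two orbits match, so it can be seen only from the prematching set.

\begin{proof}[Proof of Theorem~\ref{thm:rectangles}]
Write $B_y(e)$ for the basin of $e$ in $\cT^+_y$, and fix a vertex $u$. By \eqref{eq:forest}, a directed path from $u$ to $e$ has at most $M(M+d(u,e))$ steps. So by $(*)$ the indicator function of $\{y:u\in B_y(e)\}$ is a right-continuous step function.

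Suppose it jumps at $y$. Then $e$ lies on exactly one of the forward paths from $u$ in $\cT_y^-$ and $\cT_y^+$. By $(**)$ we have $e=wv$, where $wA_k=y$ and $v$ is a vertex of $J_k$ reached before the two sides meet again. Hence $y=v^{-1}A_k\in PM$.

As $u$ was arbitrary, $B_y(e)$ is constant for $y\in[p,p')$. So are the shadow of $e$ and the fibre of $\Omega$. If this fibre is non-empty, $l$ and $r$ are constant on $[p,p')$. If it is empty, we may replace both by the constant $l(p)=r(p)$ there, which changes neither $\Omega$ nor monotonicity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
Describe a unit tangent vector of $\D$ by its geodesic $(x,y)$ and the height $s=h_y(z)$ of its base point. Exactly one vertex $v_n$ of $\Pi(x,y)$ satisfies $h_y(v_n)\le s<h_y(v_{n+1})$. Applying $v_n^{-1}$ subtracts $h_y(v_n)$ from $s$. Therefore
$$
\{(x,y,s):\ (x,y)\in\Omega,\ 0\le s<\log|f'(y)|\}
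$$
is a fundamental domain for $\Gamma$ in the unit tangent bundle. The measure $d\nu\,ds$ is half the product of area and angle (see \cite[Section 3]{AKU1}), so
$$
\int_\Omega\log|f'(y)|\,d\nu=\pi\,\mathrm{Area}(\cF).
$$
In particular $\nu(\Omega)>0$, and $\nu(\Omega)<\infty$ by relative compactness. The piecewise M\"obius bijection $F|_\Omega$ preserves $\nu$, and $\mu$ is the projection of the normalised measure to the $y$-axis. Rokhlin's formula $h_\mu(f)=\int\log|f'|\,d\mu$ gives the entropy. Analyticity follows from Theorem~\ref{thm:rectangles}.
\end{proof}

\section{Typical partitions have matching}\label{sec:typical}

A path which has a companion that it never meets must come from an endpoint of a shadow. Its past is then almost determined by its future, so such paths carry no entropy. We make this precise uniformly in the partition.

\subsection{Paths that do not merge}
Fix an integer $M$. Consider all triples $(A,y,\cT_y^+)$ in which $A$ is a partition whose arcs have length at least $1/M$ and all of whose forests are $M$-forests. Every expanding partition qualifies for some $M$. Let $\cK_M$ be the closure of this set of triples in the compact space $\Sb^N\times\Sb\times\{1,\dots,N\}^\Gamma$.

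The set $\cK_M$ is invariant under the action of $\Gamma$ on the last two coordinates. If $(A,y,t)\in\cK_M$, then $t$ is an $M$-forest towards $y$, and
\begin{equation}\label{eq:closed}
v^{-1}y\in[A_{t(v)},A_{t(v)+1}]\qquad\text{for all }v\in\Gamma.
\end{equation}
Recall that, since $\Gamma$ is cocompact, the stabiliser of a point of $\Sb$ is either trivial or generated by a hyperbolic element.

\begin{lemma}\label{lem:countable}
For each $(A,y)$ there are at most countably many $t$ with $(A,y,t)\in\cK_M$.
\end{lemma}

\begin{proof}
By \eqref{eq:closed}, $t(w)$ is determined unless $w^{-1}y=A_k$ for some $k$, and then $t(w)\in\{k-1,k\}$. Such vertices $w$ form at most $N$ cosets of the stabiliser of $y$. If the stabiliser is trivial we are done.

Otherwise let $\gamma$ generate it, and let $w^{-1}y=A_k$. It suffices to show that $t(\gamma^mw)$ changes value at most once as $m$ runs through $\Z$. Fix $m_0$, and approximate $(A,y,t)$ by one of the original triples, with partition $A'$ and point $y'$. If the approximation is close enough, its forest agrees with $t$ at $\gamma^mw$ for $|m|\le m_0$, and the points
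$$
(\gamma^mw)^{-1}y'=(w^{-1}\gamma w)^{-m}(w^{-1}y'),\qquad |m|\le m_0,
$$
lie together with $A_k'$ in a small arc about $A_k$. Since $w^{-1}\gamma w$ fixes $A_k$, these points form a monotone sequence. They pass $A_k'$ at most once.
\end{proof}

Let $R$ be as in Lemma~\ref{lem:cone}. Let $X_M$ be the set of $(A,\omega)\in\Sb^N\times\{1,\dots,N\}^\Z$ for which there exist $(A,y,t)\in\cK_M$ and two \emph{disjoint} bi-infinite directed paths $(v_n)$, $(v_m')$ of $t$ such that
$$
v_0=e,\qquad v_{n+1}=v_ng_{\omega_n},\qquad \min_m d(v_n,v_m')\le R\quad\text{for all }n\in\Z.
$$
We may assume $d(v_0,v_0')\le R$. Then \eqref{eq:forest} shows that $d(v_n,v'_m)\le R$ implies $|m|\le M(M+2R+L|n|)$. So the conditions pass to limits, and $X_M$ is compact by a diagonal argument. It is invariant under the shift of $\omega$. Its projection $Y_M$ to the second coordinate is therefore a subshift.

\begin{lemma}\label{lem:entropy}
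The subshift $Y_M$ has zero topological entropy.
\end{lemma}

\begin{proof}
We first show that $A$ and the future $(\omega_n)_{n\ge0}$ leave only countably many possibilities for the past. The future determines $y=\lim v_n$, so Lemma~\ref{lem:countable} leaves countably many forests $t$. Fix one of them.

The two paths have the same initial point $x$. As they are disjoint, $B(e)\cap B(v_0')=\emptyset$. Both basins accumulate at $x$, so by Lemma~\ref{lem:interval} the point $x$ is an endpoint of $S(e)$. This leaves at most two values of $x$, and finitely many pasts by Lemma~\ref{lem:cone}(c).

Now let $\rho$ be an ergodic invariant probability measure on $X_M$. The coordinate $A$ is almost surely constant. The conditional distribution of the past given the future is thus carried by a countable set. Hence, for almost every $\omega$, the conditional probabilities
$$
\rho(\omega_{-n}\dots\omega_{-1}\mid\omega_0\omega_1\dots)=\prod_{j=1}^n\rho(\omega_{-j}\mid\omega_{-j+1}\omega_{-j+2}\dots)
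$$
have a positive limit as $n\to\infty$. By the ergodic theorem their exponential rate of decay is the entropy of $\rho$, which is therefore zero. By the variational principle $X_M$ has zero topological entropy, and so does its factor $Y_M$.
\end{proof}

\begin{proposition}\label{prop:connected}
The set of $y\in\Sb$ such that $\cT_y^+$ is disconnected for at least one expanding partition has Hausdorff dimension zero.
\end{proposition}

\begin{proof}
It suffices to treat the partitions which qualify for a fixed $M$. Suppose that $\cT_y^+$ is disconnected for such a partition. The forward path $(v_n)_{n\geq0}$ from $e$ is then disjoint from some other forward path. By Lemma~\ref{lem:cone}(b) it eventually stays within distance $R$ of the vertices of that path. Write $v_n=g_{\omega_0}\cdots g_{\omega_{n-1}}$.

Suppose a word occurs in $\omega$ at positions $n_j\to\infty$. Translate the forest and the two paths by $v_{n_j}^{-1}$ and pass to a convergent subsequence. The limit gives a point of $X_M$, so the word occurs in $Y_M$.

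Let $a_q$ be the number of words of length $q$ in $Y_M$. We have shown that, after a finite prefix, $\omega$ is a concatenation of these words. By \eqref{eq:height} and \eqref{eq:forest},
$$
|v_n-y|\le 2\exp(M-n/M),
$$
whatever the partition. So, for each prefix and each $j$, the corresponding points $y$ are covered by $a_q^{\,j}$ discs of radius $2\exp(M-jq/M)$. There are countably many prefixes, so the dimension is at most $(M/q)\log a_q$. By Lemma~\ref{lem:entropy} this tends to $0$ as $q\to\infty$.
\end{proof}

\subsection{Stable matching}
Let $E$ be the union of the set in Proposition~\ref{prop:connected} and the countable set of fixed points of hyperbolic elements of $\Gamma$. It is $\Gamma$-invariant, and $HD(E)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
(i) If $y\notin E$, the forward path $(v_n)$ from $e$ in $\cT_y^+$ merges with $\Pi(x,y)$. From then on $F^n(x,y)=v_n^{-1}(x,y)\in\Omega$.

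(ii) Fix $k$ and put $y=A_k$. The stabiliser of $y$ is trivial, so the set
$$
W=\{w\in\Gamma:\ w^{-1}y\in\{A_1,\dots,A_N\}\}
$$
is finite. It contains $e$. As $\cT_y^+$ is connected, the forward paths from all neighbours of all vertices of $W$ pass through a common vertex $z\notin W$. Let $Z$ be the finite set consisting of $W$ and these paths up to $z$.

Let $A'$ be an expanding partition close to $A$, and consider its two forests towards $A_k'$. At a vertex $v\in Z\setminus W$, both have the same arrow as $\cT_y^+$, because $v^{-1}y$ is interior to an arc of $A$. At a vertex of $W$, any arrow ends in $Z$. So in both forests every arrow from $Z\setminus\{z\}$ ends in $Z$. The two forward paths from $e$ must leave $Z$, and hence both pass through $z$. This is matching at $A_k'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cU$ be the interior of the set of $A\in\cA$ with matching at every $A_k$. By Theorem~\ref{thm:typical}(ii), $\cA\setminus\cU$ is contained in $N$ copies of $E\times\Sb^{N-1}$. So it has dimension at most $N-1$, and $\cU$ is dense in $\cA$. For $A\in\cU$ the set $PM$ is finite. Theorems~\ref{thm:band} and \ref{thm:rectangles} give (1), and Theorem~\ref{thm:typical}(i) gives (2).
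\end{proof}

\subsection{Exceptional orbits}

\begin{proof}[Proof of Proposition~\ref{prop:exceptions}]
Let $\Omega'$ be a domain of bijectivity which almost every point reaches, and work modulo null sets. The set $\Omega\cap\Omega'$ is forward invariant. It is then invariant under $F|_\Omega$, which preserves a finite measure. Almost every point of $\Omega$ reaches it, so $\Omega\subset\Omega'$. If $\Omega'\setminus\Omega$ had positive measure, then by Theorem~\ref{thm:typical}(i) a part of it with positive measure would be mapped into $\Omega=F(\Omega)$. This contradicts injectivity on $\Omega'$.

Next we show that some forest $\cT_y^\pm$ is disconnected. By $(*)$ these forests form a compact $\Gamma$-invariant subset of $\{1,\dots,N\}^\Gamma$. Suppose they were all connected. Then there would be an $n$ such that, in each of them, the paths from any two vertices at distance at most $R$ merge within $n$ steps.

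Take $(x,y)\in\Omega$ with $x$ the left endpoint of $S(e)$. By the mirror image of Lemma~\ref{lem:path}, the vertices whose shadows contain a left neighbourhood of $x$ form a second path from $x$ to $y$, and this path avoids $e$. By Lemma~\ref{lem:cone}(b) it comes within distance $R$ of arbitrarily early vertices of $\Pi(x,y)$. So it merges with $\Pi(x,y)$ before $e$, which is a contradiction.

Let $\cT_y^\pm$ be disconnected. Then $y$ is not in the $\Gamma$-orbit of any $A_k$. Otherwise $y\notin E$, so $\cT_y^+$ would be connected, and so would $\cT_y^-$, which differs from it at finitely many vertices. Hence $\cT_y^-=\cT_y^+$, and $\Gamma y$ avoids the finite set $PM$.

Choose $x$ in the interior of a shadow $S(v)$ of this forest, and a forward path $(u_n)$ which does not merge with that of $v$. By Lemma~\ref{lem:interval}, $x\notin S(u_n)$ for all $n$. By Theorem~\ref{thm:rectangles}, the fibre of $\overline\Omega$ over $u_n^{-1}y$ is contained in $u_n^{-1}S(u_n)$. So the forward orbit $u_n^{-1}(x,y)$ never meets $\overline\Omega$.
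\end{proof}

\section{The $(8g-4)$-gon}\label{sec:surface}

For any canonical polygon there is an orientation preserving homeomorphism of $\Sb$ which conjugates its side pairings to those of the regular right-angled $(8g-4)$-gon and respects the points $P_j$, $Q_j$ (see \cite[Section 1]{AKU1}). As a conjugacy between cocompact Fuchsian groups it is quasisymmetric. So it and its inverse are H\"older, and they preserve sets of dimension zero. It is therefore enough to prove Theorem~\ref{thm:surface} for the regular polygon centred at $0$, which is a Dirichlet polygon.

Here $N=8g-4$, and side $j$ is paired with side $\sigma(j)$, where $\sigma(j)=4g-j$ for odd $j$ and $\sigma(j)=2-j$ for even $j$. We use two facts from \cite[Proposition 2.2 and Lemma 3.1]{KU2}:
\begin{gather}
T_j:\ (P_j,\,Q_j,\,P_{j+1},\,Q_{j+1})\longmapsto(Q_{\sigma(j)+1},\,Q_{\sigma(j)+2},\,P_{\sigma(j)-1},\,P_{\sigma(j)}),\label{eq:PQ}\\
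T_{\sigma(j)+1}T_j=T_{\sigma(j-1)-1}T_{j-1}.\label{eq:relation}
\end{gather}
Put $p(j)=\sigma(j-1)-1$ and $q(j)=\sigma(j)+2$, so that $T_{j-1}P_j=P_{p(j)}$ and $T_jQ_j=Q_{q(j)}$. Checking both parities gives, in $\Z/N\Z$,
\begin{equation}\label{eq:pq}
p^2=q^2=\mathrm{id},\qquad qp(j)=j+4g,\qquad p(j)\equiv j\pmod 4.
\end{equation}
Thus $T_{q(j)}T_j$ fixes $Q_j$ with derivative greater than $1$. So $Q_j$ is a hyperbolic fixed point, and similarly so is $P_j$.

Fix a partition with $A_j\in[P_j,Q_j]$ for all $j$. We check that it is expanding. We have $|f'|\ge1$, and a one-sided derivative can equal $1$ only for $T_j$ at $P_j^+$ or at $Q_{j+1}^-$. These are sent to $Q_{\sigma(j)+1}^+$ and $P_{\sigma(j)}^-$, where $|f'|>1$. Hence $\inf|(f^2)'|>1$.

\begin{lemma}\label{lem:fixed}
If $A_k$ is fixed by a hyperbolic element $\gamma\in\Gamma$, then the orbits of $A_k^-$ and $A_k^+$ under $f$ are finite.
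\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cone}(a), the forward path $(v_n)$ from $e$ in $\cT^\pm_{A_k}$ stays within bounded distance of a geodesic ray to $A_k$, and hence of the axis of $\gamma$. So its vertices lie in finitely many cosets $\langle\gamma\rangle v$, and $v_n^{-1}A_k$ takes finitely many values.
\end{proof}

When all $A_j$ are interior to their arcs, the next lemma is essentially \cite[Theorem 1.2]{KU2}. We give a shorter form of that argument which allows endpoints too.

\begin{lemma}\label{lem:cycle}
If $A_k$ is not a hyperbolic fixed point, there is matching at $A_k$.
\end{lemma}

\begin{proof}
Put $y=A_k$. The orbit $\Gamma y$ contains none of the points $P_j$, $Q_j$. Let
$$
I_j=(P_j,Q_j),\qquad I_j^-=T_{j-1}^{-1}I_{p(j)},\qquad I_j^+=T_j^{-1}I_{q(j)}.
$$
By \eqref{eq:PQ}, $T_{j-1}I_j=(P_{p(j)},P_{p(j)+1})$ and $T_jI_j=(Q_{q(j)-1},Q_{q(j)})$. So $I_j^-$ is an initial subarc of $I_j$ and $I_j^+$ is a terminal one. They are disjoint, because the element \eqref{eq:relation} maps them to $(Q_{m+1},Q_{m+2})$ and $(P_{m-2},P_{m-1})$, where $m=j+4g-2$.

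Follow the forward paths from $e$ in $\cT^-_y$ and $\cT_y^+$ simultaneously, and call them lower and upper. Say that they are in \emph{state} $(w,j)$ if they are at $wg_{j-1}$ and $wg_j$ respectively, with $\eta=w^{-1}y\in I_j$. After one step they are in state $(e,k)$.

In state $(w,j)$ the two positions have the common neighbour $z=wg_{j-1}g_{p(j)}=wg_jg_{q(j)-1}$, by \eqref{eq:relation}. Both paths step to $z$, which gives matching, unless one of the following occurs.
\begin{enumerate}
\item[$(+)$] $T_j\eta\in[A_{q(j)},Q_{q(j)})$. Then $\eta\in I_j^+$, so the lower path steps to $z$. The new state is $(wg_j,q(j))$, and its point $\eta'=T_j\eta$ satisfies $\eta'\ge A_{q(j)}$.
\item[$(-)$] $T_{j-1}\eta\in(P_{p(j)},A_{p(j)}]$. Then $\eta\in I_j^-$, so the upper path steps to $z$. The new state is $(wg_{j-1},p(j))$, and its point $\eta'=T_{j-1}\eta$ satisfies $\eta'\le A_{p(j)}$.
\end{enumerate}
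Suppose there is no matching, so that we get an infinite sequence of signs. A move $(+)$ stretches the arc $(\eta,Q_j)$ onto $(\eta',Q_{q(j)})$ by a factor bounded away from $1$. A move $(-)$ does the same to $(P_j,\eta)$. So the sign changes infinitely often.

If a state with index $j$ is entered by $(+)$ and left by $(-)$, then $A_j\le\eta\in I_j^-$. If it is entered by $(-)$ and left by $(+)$, then $A_j\ge\eta\in I_j^+$. As $I_j^-$ precedes $I_j^+$, no index admits both kinds of change.

Since $p$ and $q$ are involutions, every run of equal signs between two changes must therefore have odd length. Starting from a change of the first kind at an index $j$, the changes thus occur at $j,\ p(j),\ qp(j),\ pqp(j),\dots$. Every index $(qp)^n(j)=j+4gn$ admits the first kind, and $p(j)$ admits the second. But $\gcd(4g,8g-4)=4$, so by \eqref{eq:pq} we have $p(j)=j+4gn$ in $\Z/N\Z$ for some $n\geq0$. This is a contradiction.
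\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
By Lemmas~\ref{lem:fixed} and \ref{lem:cycle} the set $PM$ is finite. Theorems~\ref{thm:band}, \ref{thm:rectangles} and \ref{thm:typical}(i) give everything except the convergence of all orbits.

By \eqref{eq:PQ}, $f$ maps $[Q_j,P_{j+1})$ onto the complement of $[P_{\sigma(j)-1},Q_{\sigma(j)+2})$. So every vertex of $\cT_y^+$ has at least $N-4\geq 8$ predecessors, and uncountably many backward paths end at $e$. By Lemma~\ref{lem:cone}(c), $S(e)$ is a non-degenerate interval. Hence for every $y$ there is an $x'$ with $(x',y)\in\Omega$.

Let $(x,y)\in\cG$, and let $(v_n)$ be the forward path from $e$ in $\cT_y^+$. The points $F^n(x,y)$ and $F^n(x',y)\in\Omega$ have the same second coordinate. Their first coordinates satisfy
$$
|v_n^{-1}x-v_n^{-1}x'|^2=|x-x'|^2\exp\big(h_x(v_n)+h_{x'}(v_n)\big)\longrightarrow0,
$$
because $v_n\to y\notin\{x,x'\}$.
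\end{proof}

\section{Open problems}

Two questions are not answered by our arguments.
\begin{enumerate}
\item[(Q1)] Is there a compact Dirichlet polygon and a partition $A\in\cA$ for which $\Omega$ has infinitely many steps? For the $(8g-4)$-gon this is excluded by the identities \eqref{eq:pq}, which are special to its side pairing. For the modular group, exceptional parameters do exist \cite{KU1}.
\item[(Q2)] Does Theorem~\ref{thm:main} hold for every Dirichlet polygon of a group with cusps, if the partition points at ideal corners are kept fixed? The forests are still planar, but \eqref{eq:forest} fails near the cusps.
\end{enumerate}

\begin{thebibliography}{BCMP}

\bibitem[A]{A} A.~Abrams, \emph{Extremal parameters and their duals for Fuchsian boundary maps}, arXiv:2001.11943.

\bibitem[AKU1]{AKU1} A.~Abrams, S.~Katok, I.~Ugarcovici, \emph{Rigidity and flexibility of entropies of boundary maps associated to Fuchsian groups}, arXiv:2106.13779.

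\bibitem[AKU2]{AKU2} A.~Abrams, S.~Katok, I.~Ugarcovici, \emph{Reduction theory for Fuchsian groups with cusps}, arXiv:2507.16958.

\bibitem[AF]{AF} R.~Adler, L.~Flatto, \emph{Geodesic flows, interval maps, and symbolic dynamics}, Bull. Amer. Math. Soc. \textbf{25} (1991), 229--334.

\bibitem[AS]{AS} P.~Arnoux, T.~A.~Schmidt, \emph{Natural extensions and Gauss measures for piecewise homographic continued fractions}, Bull. Soc. Math. France \textbf{147} (2019), 515--544.

\bibitem[BiS]{BiS} J.~Birman, C.~Series, \emph{Geodesics with bounded intersection number on surfaces are sparsely distributed}, Topology \textbf{24} (1985), 217--225.

\bibitem[BS]{BS} R.~Bowen, C.~Series, \emph{Markov maps associated with Fuchsian groups}, Publ. Math. IH\'ES \textbf{50} (1979), 153--170.

\bibitem[BCMP]{BCMP} H.~Bruin, C.~Carminati, S.~Marmi, A.~Profeti, \emph{Matching in a family of piecewise affine interval maps}, arXiv:1707.07488.

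\bibitem[KU1]{KU1} S.~Katok, I.~Ugarcovici, \emph{Structure of attractors for $(a,b)$-continued fraction transformations}, J. Mod. Dyn. \textbf{4} (2010), 637--691.

\bibitem[KU2]{KU2} S.~Katok, I.~Ugarcovici, \emph{Structure of attractors for boundary maps associated to Fuchsian groups}, Geom. Dedicata \textbf{191} (2017), 171--198; correction, ibid. \textbf{198} (2019), 189--191.

\bibitem[LN]{LN} C.~Licea, C.~M.~Newman, \emph{Geodesics in two-dimensional first-passage percolation}, Ann. Probab. \textbf{24} (1996), 399--410.

\bibitem[SY]{SY} T.~A.~Schmidt, A.~Y{\i}ltekin-Karata\c{s}, \emph{Continuous deformation of the Bowen-Series map associated to a cocompact triangle group}, arXiv:2305.04892.

\end{thebibliography}

\end{document}
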